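\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\sEnd}{\mathscr{E}\!nd}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}
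\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\ch}{ch}

\title[Logarithmic Chern classes and linear Jacobian type]{Chern Classes of Logarithmic Sheaves Characterize Free Divisors of Linear Jacobian Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a free divisor in a nonsingular complex projective variety. We prove that the Chern class of the sheaf of logarithmic vector fields equals the Chern--Schwartz--MacPherson class of the complement if and only if the Jacobian ideal of $D$ is of linear type. Equality after push-forward to projective space already forces this. We then drop freeness: an arbitrary reduced divisor is free of linear Jacobian type if and only if the CSM class computes the Chern classes of its logarithmic vector fields, $1$-forms and endomorphisms. For tame divisors, and for all divisors in threefolds, $1$-forms suffice. Examples show that vector fields alone do not suffice from dimension three on, and that vector fields and $1$-forms together do not suffice in dimension four. The main tools are the Thom--Porteous formula and the positivity of partial Euler characteristics.
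\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X\subseteq\Pbb^N$ is a nonsingular complex projective variety of dimension $n$, $D\subset X$ is a reduced divisor, and $U=X\smallsetminus D$. Following a conjecture of Aluffi \cite{Alu13}, Liao posed this problem \cite{Lia12,Lia14}.

\begin{question}\label{q}
For which divisors does the identity
\begin{equation}\label{formula}
c_{SM}(1_U)=c(\Der_X(-\log D))\cap[X]
\end{equation}
hold in $A_*(X)$?
\end{question}

On a surface, \eqref{formula} holds exactly when the singularities of $D$ are quasi-homogeneous \cite{Lia12}. In higher dimension the results known to us for free divisors give sufficient conditions. Aluffi treated free arrangements \cite{Alu13,Alu12}. For locally quasi-homogeneous free divisors, the main theorem of \cite{Lia14} gives the numerical equalities
\begin{equation}\label{num}
\int_X c_1(\cO(1))^i\cap c_{SM}(1_U)=\int_X c_1(\cO(1))^i\cdot c(\Der_X(-\log D))\cap[X]
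\end{equation}
for all $i\ge0$. Liao later proved \eqref{formula} itself for free divisors of \emph{linear Jacobian type} \cite{Lia18}. This condition means that the symmetric and Rees algebras of the Jacobian ideal $\cJ=(f,\partial_1f,\dots,\partial_nf)$ coincide, where $f$ is a local equation of $D$. Liao and Zhang \cite{LZ} gave a second proof, and they established the case $i=0$ of \eqref{num} for every strongly Euler homogeneous free divisor.

Our first result answers Question~\ref{q} for free divisors. Let $W\subset D$ be the closed set of points at which $D$ fails to be free or fails to be of linear Jacobian type.

\begin{theorem}\label{main}
For a free divisor $D$ the following are equivalent:
\begin{enumerate}
\item $D$ is of linear Jacobian type;
\item \eqref{formula} holds in $A_*(X)$;
\item \eqref{num} holds for all $i\ge0$.
\end{enumerate}
More precisely, if $W\ne\emptyset$, then \eqref{num} holds for $i>\dim W$ and fails for $i=\dim W$.
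\end{theorem}

The implication (1)$\Rightarrow$(2) is Liao's. The new assertions are the converse and the last sentence.

\begin{corol}\label{prspace}
Let $D\subset\Pbb^n$ be a hypersurface whose affine cone is free with exponents $1,d_1,\dots,d_n$, and let $h$ be the hyperplane class. Then $c_{SM}(1_U)=\prod_{i=1}^n\bigl(1+(1-d_i)h\bigr)$ if and only if $D$ is of linear Jacobian type.
\end{corol}

A free divisor is of linear Jacobian type exactly when it is holonomic in Saito's sense and strongly Euler homogeneous, and it then satisfies the logarithmic comparison theorem (LCT); see \cite[Theorem 4.7]{Nar}. The proof in \cite{Lia14} derives \eqref{num} from LCT for $D$ and its linear sections. Theorem~\ref{main} shows that, conversely, \eqref{num} for all $i$ implies LCT for a free divisor. It also settles the question in \cite{Lia18} of whether Euler homogeneity or Koszul freeness can replace linear type: neither can (Example~\ref{fourlines}).

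We next remove the freeness hypothesis. Put
\[
\cT=\Der_X(-\log D),\qquad \Omega=\Omega^1_X(\log D).
\]
These reflexive sheaves are dual to each other \cite{Sai}. Identify $A_*(X)$ with the Chow ring $A^*(X)$, and write
\[
c_{SM}(1_U)=\gamma=\sum_k\gamma_k=\prod_{i=1}^n(1+\xi_i),\qquad \gamma_k\in A^k(X),
\]
where the $\xi_i$ are formal Chern roots. Consider the identities
\begin{align}
c(\cT)&=\textstyle\prod_i(1+\xi_i),\tag{V}\\
c(\Omega)&=\textstyle\prod_i(1-\xi_i),\tag{F}\\
c(\sEnd\,\Omega)&=\textstyle\prod_{i,j}(1+\xi_i-\xi_j).\tag{E}
\end{align}
Their right hand sides are integer polynomials in the $\gamma_k$. Identity (V) is \eqref{formula}, and for a free divisor it implies the other two. We say that an identity holds \emph{numerically} if it holds after push-forward to $\Pbb^N$.

\begin{theorem}\label{general}
For an arbitrary reduced divisor $D$ the following are equivalent:
\begin{enumerate}
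\item $D$ is free and of linear Jacobian type;
\item \textup{(V)}, \textup{(F)} and \textup{(E)} hold in $A^*(X)$;
\item \textup{(V)}, \textup{(F)} and \textup{(E)} hold numerically.
\end{enumerate}
If every stalk of $\Omega$ has projective dimension at most $1$, then these conditions are also equivalent to the numerical validity of \textup{(F)} alone. This applies to all tame divisors, to all normal divisors, and to all divisors when $n\le3$.
\end{theorem}

One would like (V) alone to suffice in Theorem~\ref{general}. This is false.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item For every $n\ge3$ there is a hypersurface in $\Pbb^n$ that satisfies \eqref{formula} and is neither free nor Euler homogeneous.
\item There is a non-free hypersurface in $\Pbb^4$ that satisfies both \textup{(V)} and \textup{(F)}.
\end{enumerate}
\end{theorem}

Thus for non-free divisors \eqref{formula} can hold by cancellation. Corollary~\ref{threefold} determines exactly when \eqref{num} holds on a threefold. We do not obtain such a criterion for (V) alone for all non-free divisors in dimension $n\ge4$.

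The closest earlier work in the non-free case concerns locally tame hyperplane arrangements with finite non-free locus. For these, Denham and Schulze \cite{DS} computed the defect in (F), extending a formula of Musta\c{t}\u{a} and Schenck \cite{MS}, and Pham \cite{Pha} computed the defect in (V). Proposition~\ref{isolated} extends these formulas beyond arrangements. Comparing the symmetric and Rees algebras of $\cJ$ is the idea of \cite{Lia18}. A related computation of projective degrees, for perfect base ideals of height two, appears in \cite{Cid}.

The proof has four steps.
\begin{enumerate}
\item We express $\gamma$ through a vector bundle on the blow-up of $\cJ$, and we restate linear type as a rank condition.
\item We compare two degeneracy loci. If $\pd\Omega\le1$, the first nonzero term of the defect in (F) is a positive combination of the largest components of $W$.
\item We show that $\ch(\sEnd\,\Omega)-\ch(\cT)\ch(\Omega)$ detects the non-free locus, with no hypothesis on $\Omega$.
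\item We evaluate the defects when $W$ is finite, and we construct the examples.
\end{enumerate}
The theorems are deduced in the last section. We write $\ell$ for length, and we set $w=\codim_XW$, with $w=n+1$ if $W=\emptyset$. Since $W$ lies in the singular locus of $D$, we have $w\ge2$ whenever $W\neq\emptyset$.

\section{The first step of the proof}

Let $L=\cO_X(D)$, and let $\cA$ be the bundle of differential operators of order at most one on $L$. It is an extension of $T_X$ by $\cO_X$, so $c(\cA)=c(T_X)$. Applying operators to the canonical section of $L$ gives an exact sequence
\begin{equation}\label{atiyah}
0\to\cT\to\cA\to\cJ\otimes L\to0 .
\end{equation}
In a local trivialization the two maps are $\theta\mapsto(\theta,-\theta f/f)$ and $(\theta,a)\mapsto\theta f+af$. Put $\cP=\cA^*$. The dual of the first map is
\[
\rho:\cP\to\Omega,\qquad \rho(\omega,\lambda)=\omega-\lambda\,df/f .
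\]
Over $U$ the map $\rho$ is surjective, and its kernel is spanned by $(df,f)$.

Let $\pi:\widetilde X\to X$ be the blow-up of $\cJ$, with exceptional divisor $Y$. It is the closure of the section $[df:f]$ over $U$ in the bundle $\Pbb(\cP)$ of lines in $\cP$. The tautological subbundle restricts to $\cO(Y-\pi^*D)$ on $\widetilde X$. Let $\cQ$ be the quotient of $\pi^*\cP$ by this line bundle. Then $\cQ$ has rank $n$, and $\rho$ identifies it with $\Omega$ over $U$.

\begin{lemma}\label{csm}
For every $k$ we have $\pi_*\bigl(c_k(\cQ)\cap[\widetilde X]\bigr)=(-1)^k\gamma_k$.
\end{lemma}

\begin{proof}
Aluffi's formula \cite{Alu99} (see also \cite{PP}) states that
\[
c_{SM}(1_D)=c(T_X)\cap\pi_*\Bigl(\frac{\pi^*D-Y}{1+\pi^*D-Y}\cap[\widetilde X]\Bigr).
\]
Subtract this from $c_{SM}(1_X)=c(T_X)\cap[X]$, and use $c(\cQ^*)=\pi^*c(T_X)/(1+\pi^*D-Y)$.
\end{proof}

Let $g(x)$ be the minimal number of generators of $\cJ_x$. If $D$ is free at $x$, then by \eqref{atiyah} the linear map $\rho(x)$ on fibers has rank $n+1-g(x)$. The next lemma is a standard criterion for perfect ideals of height two (cf.\ \cite{HSV}).

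\begin{lemma}\label{linear}
Let $X'\subset X$ be an open set on which $D$ is free, and let $S_j=\{x\in D\cap X': g(x)=j\}$. Then $D$ is of linear Jacobian type on $X'$ if and only if $\codim_X S_j\ge j$ for all $j$. In that case $\pi^{-1}(x)=\Pbb(\ker\rho(x))$ as sets, for every $x\in X'$.
\end{lemma}

\begin{proof}
Over $X'$, the scheme $K=\operatorname{Spec}\Sym(\cJ\otimes L)$ is the kernel of $\rho$ in the total space of $\cP$. It is locally cut out by $n$ equations in a nonsingular variety of dimension $2n+1$, so all its components have dimension at least $n+1$. Over $U\cap X'$ it is a line bundle, and over $S_j$ its fibers have dimension $j$. The stated inequalities therefore say that the part of $K$ over $D$ has dimension at most $n$.

If they hold, $K$ is an irreducible, generically reduced local complete intersection, hence integral. Then $\Sym\cJ$ is torsion free, so it equals the Rees algebra. Conversely, if the two algebras agree, $K$ is integral of dimension $n+1$, and its part over $D$ is a proper closed subset. In this case the projectivization of $K$ is $\pi^{-1}(X')$.
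\end{proof}

\section{The second step of the proof}

Define the defects of (F) by
\[
\Delta_k=c_k(\Omega)-(-1)^k\gamma_k\in A^k(X).
\]
Fix a line bundle $H$ such that $\cP\otimes H$ is globally generated.

\begin{prop}\label{defect}
\begin{enumerate}
\item For $k<w$ we have $\Delta_k=0$ and $c_k(\cT)=\gamma_k$.
\item Suppose that $W\ne\emptyset$, and that $\pd\Omega\le1$ at the generic point of every component $Z$ of $W$ of codimension $w$. Then
\[
\Delta_w=\sum_Z m_Z[Z],\qquad m_Z>0,
\]
where the sum runs over these components. Explicitly, $m_Z$ is the colength in $\cO_{X,Z}$ of the Fitting ideal
\[
\Fitt_{w-1}\bigl((\Omega\otimes H)/\langle\rho s_1,\dots,\rho s_{n-w+1}\rangle\bigr)
\]
for general sections $s_i$ of $\cP\otimes H$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\Delta_0=0$. Let $1\le k\le\min(w,n)$, and assume inductively that $\Delta_j=0$ for $j<k$. If $k<w$, put $X^\circ=X\smallsetminus W$. If $k=w$, obtain $X^\circ$ by deleting from $X$ the locus where $\pd\Omega\ge2$ and the components of $W$ of codimension greater than $w$. In both cases $X\smallsetminus X^\circ$ has codimension greater than $k$, so $A^k(X)=A^k(X^\circ)$.

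Put $r=n-k+1$ and choose general sections $s_1,\dots,s_r$ of $\cP\otimes H$. We use the following dimension count. If a vector space of sections generates a bundle of rank $e$ on a variety, then $r$ general members are dependent on a locus of codimension at least $e-r+1$.

Extend $\rho$ to a surjection $\cF_0\to\Omega$, where $\cF_0$ is the direct sum of $\cP$ and another vector bundle. The kernel $\cF_1$ is locally free on $X^\circ$. On $X^\circ$ consider
\[
u:(\cF_1\otimes H)\oplus\cO^{r}\longrightarrow\cF_0\otimes H ,
\]
given by the inclusion and the $s_i$. Its cokernel is $(\Omega\otimes H)/\langle\rho s_1,\dots,\rho s_r\rangle$. Let $\Sigma\subset X^\circ$ be the scheme defined by the maximal minors of $u$, that is, by $\Fitt_{k-1}(\coker u)$. Every component of $\Sigma$ has codimension at most $k$. A point $x$ lies in $\Sigma$ exactly when either $\Omega_x$ is not free, or it is free and the vectors $\rho s_i(x)$ are dependent. We examine $\Sigma$ in three regions.

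\emph{Over $U$.} Let $\widetilde\Sigma\subset\widetilde X$ be the scheme on which the $s_i$ are dependent in $\cQ\otimes\pi^*H$. By the dimension count, $\widetilde\Sigma$ has codimension at least $k$ in $\widetilde X$, and $\widetilde\Sigma\cap\pi^{-1}(D)$ has codimension at least $k+1$. Over $U$ the schemes $\widetilde\Sigma$ and $\Sigma$ coincide. Hence, by \cite[Theorem 14.4]{Ful},
\begin{equation}\label{upstairs}
\pi_*\bigl(c_k(\cQ\otimes\pi^*H)\cap[\widetilde X]\bigr)=[\overline{\Sigma\cap U}],
\end{equation}
where the right side is the closure of the cycle $[\Sigma\cap U]$.

\emph{Over $D\smallsetminus W$.} Apply Lemma~\ref{linear} with $X'=X\smallsetminus W$. On $S_j$, the image of $\rho$ twisted by $H$ is a subbundle of $\Omega\otimes H$ of rank $n+1-j$, generated by the sections of $\cP\otimes H$. So $\Sigma\cap S_j$ has codimension at least
\[
(n+1-j)-r+1=k+1-j
\]
in $S_j$. As $\codim_X S_j\ge j$, the set $\Sigma\cap(D\smallsetminus W)$ has codimension at least $k+1$ in $X$.

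\emph{Over $W$.} This region occurs only when $k=w$. We claim that the generic point of each $Z$ lies in $\Sigma$. This is clear if $\Omega$ is not free there. Otherwise let $j$ be the generic value of $g$ on $Z$. Choose an open set $X'$ meeting $Z$ on which $D$ is free, $W$ coincides with $Z$, and $g|_Z$ is constant. If $j\le w$, all the inequalities of Lemma~\ref{linear} hold on $X'$. Then $D$ is of linear Jacobian type on $X'$, contrary to $Z\subset W$. So $j\ge w+1$, and along $Z\cap X'$ the map $\rho$ has rank at most $n-w<r$. The claim follows.

It follows that $\Sigma$ has pure codimension $k$. Its components are those that meet $U$, together with the sets $Z\cap X^\circ$ when $k=w$. Since $X^\circ$ is nonsingular, the Thom--Porteous formula \cite[Theorem 14.4]{Ful} gives $[\Sigma]=c_k(\cF_0\otimes H-\cF_1\otimes H)$. Therefore
\begin{equation}\label{downstairs}
c_k(\Omega\otimes H)=[\overline{\Sigma\cap U}]+\sum_Z m_Z[Z]\qquad\text{in }A^k(X).
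\end{equation}
Here $m_Z=\ell(\cO_{\Sigma,Z})>0$, and the sum is empty if $k<w$.

For a $K$-class $\alpha$ of rank $n$,
\[
c_k(\alpha\otimes H)=\sum_{j\le k}\binom{n-j}{k-j}c_j(\alpha)\,c_1(H)^{k-j}.
\]
By Lemma~\ref{csm} and the inductive hypothesis, the left side of \eqref{downstairs} minus the left side of \eqref{upstairs} is thus $\Delta_k$. This proves the assertions about $\Delta_k$. Finally, $\cT$ and $\Omega$ are dual vector bundles on $X\smallsetminus W$, so $c_k(\cT)=(-1)^kc_k(\Omega)$ for $k<w$.
\end{proof}

\begin{remark}\label{dual}
If the non-free locus has codimension greater than $w$, then also $c_w(\cT)=(-1)^wc_w(\Omega)$. In that case
\[
c_w(\cT)-\gamma_w=(-1)^w\sum_Z m_Z[Z].
\]
This is a class of nonzero degree in $\Pbb^N$ when $W\neq\emptyset$.
\end{remark}

\section{The third step of the proof}

When $\pd\Omega\ge2$, the class $\Delta_w$ can be negative, as Example~\ref{both} will show. We need a second source of positivity. The following lemma goes back to Serre \cite{Ser} and Lichtenbaum \cite{Lic}. We include a proof because we cannot assume that $H_0$ has finite length.

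\begin{lemma}\label{koszul}
Let $S$ be a Noetherian local ring, $E$ a finitely generated $S$-module, and $t=t_1,\dots,t_d$ elements of the maximal ideal. Suppose the Koszul homology $H_i(t;E)$ has finite length for all $i\ge1$. Then
\[
\chi_1(t;E):=\sum_{i\ge1}(-1)^{i-1}\ell\bigl(H_i(t;E)\bigr)\ge0,
\]
with equality only if $H_i(t;E)=0$ for all $i\ge1$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Put $t'=t_2,\dots,t_d$, $E'=(0:_Et_1)$ and $\overline E=E/t_1E$. At a non-maximal prime in the support of $E/(t)E$, the homology $H_1(t;E)$ vanishes, so $t$ is regular on the localization of $E$. Hence the modules $H_i(t';E')$ for $i\ge0$ and $H_i(t';\overline E)$ for $i\ge1$ have finite length. The long exact sequence
\[
\cdots\to H_{i-1}(t';E')\to H_i(t;E)\to H_i(t';\overline E)\to H_{i-2}(t';E')\to\cdots
\]
gives
\[
\chi_1(t;E)=\chi_1(t';\overline E)+\chi(t';E'),
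\]
where $\chi$ is the full Euler characteristic. The first summand is nonnegative by induction. The second is a multiplicity \cite[Chapter IV]{Ser}: it is nonnegative, and it vanishes only if $E'=0$ or $\dim E'<d-1$.

Suppose both summands vanish. By induction $t'$ is regular on $\overline E$, so every nonzero submodule of $\overline E$ has dimension at least $d-1$. The module $G=\bigcup_j(0:_Et_1^j)$ has the same support as $E'$, and $G/t_1G$ embeds in $\overline E$. Hence $G/t_1G=0$, and $G=0$ by Nakayama's lemma. Thus $t$ is regular on $E$.
\end{proof}

\begin{prop}\label{end}
Let $\mathscr M$ be a coherent sheaf on $X$ whose non-free locus has codimension at least $w\geq1$. Then, modulo classes of codimension greater than $w$,
\[
\ch(\sEnd\,\mathscr M)-\ch(\mathscr M^*)\ch(\mathscr M)\equiv\sum_Z\delta_Z[Z],\qquad\delta_Z>0,
\]
where $Z$ runs over the components of the non-free locus of codimension $w$.
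\end{prop}

\begin{proof}
The left side is the Chern character of the cone of $\mathscr M^*\otimes^{\mathbf L}\mathscr M\to\sEnd\,\mathscr M$. The homology of this cone is supported on the non-free locus. By Riemann--Roch \cite[Theorem 18.3]{Ful} the congruence holds, with $\delta_Z$ the alternating sum of the lengths of the homology at the generic point of $Z$.

Put $R=\cO_{X,Z}$ and $M=\mathscr M_Z$, and let $\varepsilon:M^*\otimes M\to\End M$ be the natural map. Then
\[
\delta_Z=\ell(\coker\varepsilon)-\ell(\ker\varepsilon)+\sum_{i\ge1}(-1)^{i-1}\ell\bigl(\Tor_i(M^*,M)\bigr).
\]
Choose a free presentation $P_1\to P_0\to M\to0$, and let $T=\coker(P_0^*\to P_1^*)$ be the Auslander transpose \cite{AB}. Splicing $P_0^*\to P_1^*$ with a free resolution of $M^*$ gives a free resolution of $T$. Since $\End M$ is the kernel of $P_0^*\otimes M\to P_1^*\otimes M$, we get
\[
\Tor_1(T,M)=\coker\varepsilon,\qquad\Tor_2(T,M)=\ker\varepsilon,
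\]
and $\Tor_{i+2}(T,M)=\Tor_i(M^*,M)$ for $i\ge1$. Thus
\[
\delta_Z=\sum_{i\ge1}(-1)^{i-1}\ell\bigl(\Tor_i(T,M)\bigr).
\]

The completion of $R$ is a power series ring $\Bbbk[[y_1,\dots,y_w]]$ over a field. By reduction to the diagonal \cite[Chapter V]{Ser}, the completed modules $\Tor_i(T,M)$ are the Koszul homology of the elements $y_j\otimes1-1\otimes y_j$ on $\widehat T\,\widehat\otimes_\Bbbk\,\widehat M$. Moreover $\Tor_1(T,M)\ne0$. Indeed, if the identity of $M$ were in the image of $\varepsilon$, then $M$ would be a summand of a free module, hence free. Lemma~\ref{koszul} now gives $\delta_Z>0$.
\end{proof}

\section{The fourth step of the proof}

In this section we work with analytic local rings, which does not affect lengths. Suppose $W$ is finite and $\pd\Omega\le1$ everywhere. For $p\in W$ and any reduced local equation $f$ at $p$, put
\[
e_p=\dim_\Cbb\cJ_p/(\partial_1f,\dots,\partial_nf),\qquad\nu_p=\dim_\Cbb\Ext^1(\Omega_p,\cO_p).
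\]

\begin{prop}\label{isolated}
Under these assumptions, the multiplicities of Proposition~\ref{defect} are
\[
m_p=\dim_\Cbb\Ext^1\Bigl(\Omega_p\Big/\cO_p\frac{df}{f},\ \cO_p\Bigr)=e_p+\nu_p .
\]
In particular $e_p$ is finite and independent of $f$. Moreover
\[
c(\cT)-\gamma=(-1)^n\sum_{p\in W}\bigl(m_p-(n-1)!\,\nu_p\bigr)[p].
\]
\end{prop}

\begin{proof}
Here $w=n$, so $m_p$ is defined by a single general section $s$. Near $p$, and up to a unit, $s=(\omega,1)$ for a holomorphic $1$-form $\omega$. Put $\sigma_t=\rho(t\omega,1)=t\omega-df/f$.

By Lemma~\ref{linear}, $\sigma_t$ vanishes at a nearby point $x\ne p$ exactly when $[t\omega(x):1]\in\pi^{-1}(x)$. The curve selection lemma shows that $|f|/\|df\|\to0$ as we approach $p$ within $U$. So the last coordinate vanishes on $\pi^{-1}(p)$. As $\pi$ is proper, there is a neighborhood $B$ of $p$ such that $\sigma_t$ has no zero on $B\smallsetminus\{p\}$ for $|t|<2$.

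The subspace of $B\times\{|t|<2\}$ defined by $\Fitt_{n-1}(\Omega/\cO\sigma_t)$ is therefore supported on $\{p\}\times\{|t|<2\}$. It is determinantal of the expected codimension $n$, hence Cohen--Macaulay, hence finite and flat over the disc. Comparing $t=1$ with $t=0$, we see that $m_p$ is the colength of $\Fitt_{n-1}(M)$, where $M=\Omega_p/\cO_p\,(df/f)$.

The module $M$ is the cokernel of an injective map $u:\cO_p^{b}\to\cO_p^{b+n-1}$. For a matrix of this size over a Cohen--Macaulay local ring of dimension $n$, the colength of the ideal of maximal minors, when finite, equals $\ell(\coker u^*)$; see \cite{BR,BV}. Since $\coker u^*=\Ext^1(M,\cO_p)$, the first equality follows.

Next, we have an exact sequence
\[
\cT_p\to\cO_p\to\Ext^1(M,\cO_p)\to\Ext^1(\Omega_p,\cO_p)\to0 ,
\]
whose first map is $\theta\mapsto\theta f/f$. Its image is $(\partial_1f,\dots,\partial_nf):f$, which has colength $e_p$. This gives the second equality.

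Finally, let $^\vee$ denote duality in $K$-theory. Then $[\cT]=[\Omega]^\vee+\sum\nu_p[\Cbb_p]$, and $c(\Cbb_p)=1+(-1)^{n-1}(n-1)!\,[p]$ by \cite[Example 15.3.1]{Ful}. Combined with Proposition~\ref{defect}, this gives the formula for $c(\cT)-\gamma$.
\end{proof}

\begin{corol}\label{threefold}
Let $D$ be any reduced divisor in a nonsingular projective threefold. Then \eqref{num} holds for all $i$ if and only if $W$ is finite and $\sum_{p\in W}e_p=\sum_{p\in W}\nu_p$. Formula \eqref{formula} holds if and only if $W$ is finite and $\sum(e_p-\nu_p)[p]=0$ in $A_0(X)$.
\end{corol}

\begin{proof}
A reflexive sheaf on a nonsingular threefold has projective dimension at most one and is locally free off a finite set. If $w=2$, then \eqref{num} fails by Remark~\ref{dual}. Otherwise apply Proposition~\ref{isolated}.
\end{proof}

\begin{example}\label{cusp}
Let $n\ge3$ and $a\ge2$. Take a nonsingular hypersurface $\{Q=0\}\subset\Pbb^n$ of degree $a$ and a point $p$ on it. Let $P$ be general among the forms of degree $a+1$ whose restriction to $\{Q=0\}$ vanishes to order at least two at $p$. By Bertini's theorem, $V=\{P=Q=0\}$ is nonsingular except for an ordinary double point at $p$. Also $\{P=0\}$ is nonsingular at $p$. After multiplying $Q$ by a general constant, Bertini's theorem shows that
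\[
D_a=\{P^a+Q^{a+1}=0\}
\]
is nonsingular away from $V$. Along $V\smallsetminus\{p\}$, the divisor $D_a$ is locally the product of the plane curve $C=\{u^a+v^{a+1}=0\}$ with a manifold. There it is free, and $\cJ=(u^{a-1},v^a)$ is of linear type. So $W\subset\{p\}$.

By the Morse lemma with a parameter, there are coordinates $x_1,\dots,x_{n-1},z$ at $p$ in which $D_a=\phi^{-1}(C)$, where
\[
\phi=(u,v)=\Bigl(z,\ \psi(z)+\sum x_i^2\Bigr),\qquad\psi(0)=0,\quad\psi'(0)\ne0 .
\]
Take $f=\phi^*(u^a+v^{a+1})$. The critical locus of $\phi$ is the $z$-axis, which meets $D_a$ only at $p$. The natural sequence
\begin{equation}\label{pushout}
0\to\phi^*\Omega^1_{\Cbb^2}\to\Omega^1_{\Cbb^n}\oplus\phi^*\Omega^1_{\Cbb^2}(\log C)\to\Omega\to0
\end{equation}
is therefore exact away from $p$. It is exact at $p$ as well, because $\Omega$ and the cokernel of the first map both have depth at least two there. Hence $\pd\Omega_p\le1$.

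A basis of $\Der(-\log C)$ is
\[
\eta_1=\frac ua\,\partial_u+\frac v{a+1}\,\partial_v,\qquad\eta_2=(a+1)v^a\partial_u-au^{a-1}\partial_v .
\]
The first element of the dual basis pulls back to $df/f$. Dualizing \eqref{pushout}, we find that $\Ext^1(\Omega_p,\cO_p)$ is the quotient of $\coker d\phi$ by $\eta_1$ and $\eta_2$. Likewise $\Ext^1(\Omega_p/\cO_p(df/f),\cO_p)$ is its quotient by $\eta_2$.

Now $\coker d\phi=\Cbb\{z\}\,\partial_v$, with $\partial_u=-\psi'\partial_v$. The classes of $\eta_1$ and $\eta_2$ have coefficients
\[
\frac{\psi}{a+1}-\frac{z\psi'}{a}\qquad\text{and}\qquad-(a+1)\psi^a\psi'-az^{a-1},
\]
of orders $1$ and $a-1$. So $\nu_p=1$, $m_p=a-1$ and $e_p=a-2$. Proposition~\ref{isolated} gives
\begin{equation}\label{cuspdefect}
c(\cT)-\gamma=(-1)^n\bigl(a-1-(n-1)!\bigr)[p].
\end{equation}
\end{example}

\begin{example}\label{both}
Let $n=4$. We mark the objects attached to two divisors $D'$ and $D''$ with one and two primes. Take $D'=D_6$ from Example~\ref{cusp}. By \eqref{cuspdefect},
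\[
c(\cT')=\gamma'-h^4 .
\]

For $D''$ we use the Edelman--Reiner arrangement of the $15$ hyperplanes $\sum_{i\in I}x_i=0$ in $\Cbb^4$, where $\emptyset\ne I\subset\{1,2,3,4\}$. As shown in \cite{MS}, it is free away from the origin, and its module of derivations over $S=\Cbb[x_1,\dots,x_4]$ is
\[
S(-1)\oplus\coker\bigl(S(-6)\to S(-5)^4\bigr).
\]
The four linear forms in this presentation are independent, by freeness away from the origin. Let $D''\subset\Pbb^4$ be the closure of the arrangement together with the hyperplane at infinity, and let $o$ be the origin. Then
\[
\cT''=\cO\oplus\coker\bigl(\cO(-5)\to\cO(-4)^4\bigr),
\]
so $c(\cT'')=(1-4h)^4/(1-5h)$ and $c_4(\cT'')=h^4$.

Locally quasi-homogeneous free divisors are of linear Jacobian type \cite{CN}, so $W''=\{o\}$. The complement of $D''$ has a free $\Cbb^*$-action, so its Euler characteristic vanishes and $\gamma''_4=0$. By Proposition~\ref{defect}(1),
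\[
c(\cT'')=\gamma''+h^4 .
\]
At $o$, the module $\Omega''$ is the sum of a free module and the second syzygy of the residue field. Hence $\Ext^i(\Omega''_o,\cO_o)$ is $\Cbb$ for $i=2$ and zero for all other $i>0$. It follows that $[\Omega'']^\vee=[\cT'']+[\Cbb_o]$ and $\Delta''_4=-5h^4$.

Move $D''$ by a general projective transformation. By Kleiman's theorem \cite{Kle}, we may assume that $p\notin D''$ and that all flats of $D''$ are transverse to $D'\smallsetminus V$ and to $V\smallsetminus\{p\}$. In particular $o\notin D'$. At each common point, $D'$ and $D''$ are then \emph{splayed}: they are defined by functions of disjoint sets of analytic coordinates. So $D=D'+D''$ is free away from $p$ and $o$, and the sequence
\[
0\to\cT\to\cT'\oplus\cT''\to T_{\Pbb^4}\to0
\]
is exact. For splayed divisors one also has $c(T_X)\,\gamma=\gamma'\gamma''$; see \cite{AF} and \cite[Theorem 2.3]{Sch}. Therefore
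\[
c(\cT)=\frac{(\gamma'-h^4)(\gamma''+h^4)}{c(T_{\Pbb^4})}=\gamma ,
\]
which is (V). Finally,
\[
[\Omega]^\vee=[\cT]-[\Cbb_p]+[\Cbb_o]=[\cT]
\]
in the $K$-group of $\Pbb^4$, so (F) holds too.
\end{example}

\section{Coda: proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
If $W=\emptyset$, Proposition~\ref{defect}(1) gives \eqref{formula}, and hence \eqref{num}. Suppose $W\ne\emptyset$. Equation \eqref{num} compares the degrees of $\gamma_{n-i}$ and $c_{n-i}(\cT)$. These classes agree for $i>n-w=\dim W$, by Proposition~\ref{defect}(1). For $i=\dim W$ their degrees differ by $\pm\sum m_Z\deg Z\ne0$, by Remark~\ref{dual}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{prspace}]
Here $\cT\cong\bigoplus_i\cO(1-d_i)$, so Theorem~\ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
If (1) holds, then (V) holds by Theorem~\ref{main}. Since $\cT$ is then a vector bundle, (F) and (E) follow from the splitting principle. Clearly (2) implies (3).

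Assume (3), and suppose $W\ne\emptyset$. Put $\kappa=\sum e^{\xi_i}$ and $\kappa^\vee=\sum e^{-\xi_i}$. All congruences below are modulo classes of codimension greater than $w$. By Proposition~\ref{defect}(1),
\[
\ch(\cT)\equiv\kappa+\alpha,\qquad\ch(\Omega)\equiv\kappa^\vee+\beta
\]
for some $\alpha,\beta\in A^w(X)_{\mathbb Q}$. Proposition~\ref{end}, applied to $\Omega$, gives
\[
\ch(\sEnd\,\Omega)\equiv\kappa\kappa^\vee+n(\alpha+\beta)+\sum_Z\delta_Z[Z],
\]
where $Z$ runs over the components of the non-free locus of codimension $w$.

Suppose two total Chern classes agree in codimension less than $w$. By Newton's identities, their difference in codimension $w$ is $(-1)^{w-1}(w-1)!$ times the difference of the corresponding Chern characters. So the numerical identities (V), (F) and (E) imply that each of
\[
\alpha,\qquad\beta,\qquad n(\alpha+\beta)+\sum\delta_Z[Z]
\]
has degree zero. Hence $\sum\delta_Z\deg Z=0$. As all $\delta_Z$ are positive, the non-free locus has codimension greater than $w$. Proposition~\ref{defect}(2) now applies and shows that $\Delta_w$ has positive degree. This contradicts (F). So $W=\emptyset$, which is (1).

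If $\pd\Omega\le1$ everywhere, Proposition~\ref{defect}(2) applies directly, so the numerical identity (F) forces $W=\emptyset$. This bound on $\pd\Omega$ is part of the definition of tameness, and it follows from reflexivity when $n\le3$. If $D$ is normal, then $\cJ$ has height at least three wherever it is a proper ideal. Dualizing \eqref{atiyah} then gives a resolution $0\to L^{-1}\to\cP\to\Omega\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
For (1), take $a=(n-1)!+1$ in Example~\ref{cusp}. Then \eqref{formula} holds by \eqref{cuspdefect}. The divisor is not free, because $\nu_p=1$. No local equation at $p$ lies in the ideal of its partial derivatives, because $e_p=(n-1)!-1>0$. Part (2) is Example~\ref{both}.
\end{proof}

\begin{example}\label{fourlines}
A plane curve with a singularity that is not quasi-homogeneous is Koszul free, and it violates \eqref{formula}. For the other conditions mentioned in the introduction, consider
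\[
D=\{xy(x+y)(z_0x+z_1y)=0\}\subset\Pbb^2\times\Pbb^1 .
\]
Away from the curve $Z=\{x=y=0\}$ it has normal crossings. Along $Z$ it is locally the divisor $xy(x+y)(x+yz)=0$ in $\Cbb^3$, which satisfies LCT \cite{CMNC}. By Saito's criterion \cite{Sai}, this divisor is free with basis
\[
x\partial_x+y\partial_y,\qquad(x+yz)\partial_z,\qquad x^2\partial_x-y^2\partial_y+z(x+y)\partial_z .
\]
The first field shows that it is strongly Euler homogeneous along $Z$. All three fields vanish on $Z$, so $\rho$ has rank at most one there and $g\ge3>\codim Z$. By Lemma~\ref{linear}, $W=Z$.

Thus $D$ is free, is strongly Euler homogeneous and satisfies LCT, but \eqref{num} fails for $i=1$. In particular, the equality for $i=0$ proved in \cite{LZ} for strongly Euler homogeneous free divisors does not extend to $i=1$.
\end{example}

\end{document}
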